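\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,url}
\usepackage[margin=1.1in]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Press}{Pr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Teich}{\mathcal{T}}

\begin{document}
\title[Superlinear lower bounds]{Superlinear lower bounds of eigenvalues for the twisted Laplacian on generic compact hyperbolic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N_A(R)$ count the spectral parameters $r$, with $|\Re r|\leq R$ and $\Im r\geq A$, of the Laplacian twisted by a real harmonic 1-form $\omega$ on a compact hyperbolic surface. Gong and Jin proved $N_A(R)\gtrsim R^\beta$ for $\beta<1$ and $A$ in a range which becomes empty as $\beta\to1$. We fix the cohomology class of $\omega$ and show that, for almost every hyperbolic structure and every $0<A<\|\omega\|_s-\frac12$, one has $N_A(R)\gtrsim R\log R$ along a sequence and $N_A(R)\geq R^{1-o(1)}$ for all large $R$. For every hyperbolic structure we strictly enlarge the range of Gong and Jin and improve both of their lower bounds for the essential spectral gap.
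\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a closed connected oriented hyperbolic surface and $\omega$ a real harmonic 1-form on $X$. The twisted Laplacian
$$\Delta_\omega f=\Delta f-2\langle\omega,df\rangle+|\omega|^2f$$
has discrete spectrum, and is not self-adjoint unless $\omega=0$. We list the eigenvalues of $-\Delta_\omega$, with algebraic multiplicity, as $\frac14+r_j^2$ with $\Im r_j\geq0$. This paper is about the counting function and the essential spectral gap,
$$N_A(R)=N_A(X;R):=\#\{j:|\Re r_j|\leq R,\ \Im r_j\geq A\},\qquad
G_\omega:=\limsup_{j\to\infty}\Im r_j.$$
Write $\|\omega\|_s$ for the stable norm and $\Press(\omega)$ for the pressure (see Section \ref{s:dynamic}). Gong and Jin \cite[Theorem 1.1]{GJ} proved that $N_A(R)\geq R^\beta/C$ for large $R$, provided $\beta\in(0,1)$ and
\begin{equation}
\label{e:GJ-range}
0<A<\|\omega\|_s-\frac12-\frac{\Press(\omega)-\|\omega\|_s}{1-\beta}.
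\end{equation}
Since $\Press(\omega)>\|\omega\|_s$, for a given $\omega$ this only yields exponents $\beta$ bounded away from $1$.

Our main theorem removes the last term of \eqref{e:GJ-range} and goes beyond linear growth, for almost every surface. Let $\Teich$ be the Teichm\"uller space of a closed oriented surface $\Sigma$ of genus at least two, with its Lebesgue measure class. A class in $H^1(\Sigma;\R)$ has one harmonic representative $\omega$ on each $X\in\Teich$, and its stable norm depends on $X$.

\begin{thm}
\label{t:main}
Fix a class $[\omega]\in H^1(\Sigma;\R)$. For almost every $X\in\Teich$ and every $A$ with
\begin{equation}
\label{e:range}
0<A<\|\omega\|_s-\frac12,
\end{equation}
we have
\begin{equation}
\label{e:superlinear}
\limsup_{R\to\infty}\frac{N_A(R)}{R\log R}>0,
\end{equation}
and there are $C,R_0>0$ such that
\begin{equation}
\label{e:allR}
N_A(R)\geq R\exp\big(-C(\log\log R)^2\big),\qquad R\geq R_0.
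\end{equation}
The assertion \eqref{e:superlinear} also holds for all $X$ in a residual subset of $\Teich$.
\end{thm}

In particular, for almost every $X$,
\begin{equation}
\label{e:gap-ae}
G_\omega\geq\|\omega\|_s-\tfrac12.
\end{equation}
By \cite[Theorem 1.4]{GJ}, if some closed geodesic satisfies $\int_\gamma\omega>\frac32\ell_\gamma$, then $G_\omega>0$ and quantum unique ergodicity fails for $\Delta_\omega$. The second conclusion is deduced from the first in \cite[\S4.1]{GJ}. So \eqref{e:gap-ae} lowers the threshold from $\frac32$ to $\frac12$ on almost every surface.

Our second theorem has no exceptional surfaces. Let $H(\alpha)\in[0,1]$ be the largest entropy of an invariant probability measure for which the mean of $\omega$ is $\alpha$.

\begin{thm}
\label{t:every}
Let $X$ be arbitrary, $\omega\neq0$, $\beta\in(0,1)$ and $\theta=1/(1-\beta)$. Suppose that $A,\alpha\in(0,\|\omega\|_s)$ satisfy
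\begin{equation}
\label{e:condition}
\max_{0\leq a\leq A}\Big(a+\theta\,(\Press(\omega)-\alpha)H(a)\Big)<\alpha+\frac{H(\alpha)-1}{2}.
\end{equation}
Then $N_A(R)\geq R^\beta$ for all large $R$. In particular this holds whenever
\begin{equation}
\label{e:range-every}
0<A<\tfrac12\Press\big((2+2\theta)\omega\big)-\theta\Press(\omega)-\tfrac12.
\end{equation}
\end{thm}

The upper limit in \eqref{e:range-every} is always strictly larger than the one in \eqref{e:GJ-range}. To compare the resulting gaps, put
$$G^*_\omega:=\tfrac12(\Press(2\omega)-1),\qquad D_\omega:=2\Press(\omega)-\Press(2\omega).$$
The elementary upper bound is $G_\omega\leq\Press(\omega)-\frac12=G^*_\omega+\frac12D_\omega$. Gong and Jin conjecture that $G_\omega\geq G_\omega^*$, and prove $G_\omega\geq2\|\omega\|_s-\Press(\omega)-\frac12$ and $G_\omega\geq G_\omega^*-D_\omega$.

\begin{cor}
\label{c:gap}
For every $X$ and every $\omega\neq0$,
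\begin{equation}
\label{e:gap-every}
G_\omega\geq\tfrac12\Press(4\omega)-\Press(\omega)-\tfrac12,
\end{equation}
and the right-hand side is strictly larger than both of these lower bounds. Moreover,
\begin{equation}
\label{e:gap-asymptotic}
G_{\lambda\omega}\geq G^*_{\lambda\omega}-o(D_{\lambda\omega})\qquad\text{as }\lambda\to+\infty.
\end{equation}
\end{cor}

We do not prove the conjecture itself, and we do not know whether Theorem \ref{t:main} holds for every $X$.

\subsection{Earlier work on damped waves and resonances}
At high frequency $\Delta_\omega$ is a damped wave operator. Sj\"ostrand \cite{Sj} proved the Weyl law for such operators and showed that most eigenvalues lie near the line given by the mean damping. Anantharaman \cite{An10} gave polynomial upper bounds for the number of the others; see Gong \cite{Gong} for a refinement. She also obtained sublinear lower bounds on arithmetic surfaces. These exploit multiplicities in the length spectrum, and we do not claim to improve her range of $A$ for forms of moderate size.

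For resonances of convex co-compact surfaces, lower bounds in strips go back to Guillop\'e--Zworski \cite{GZ}, Guillarmou--Naud \cite{GN} and Jakobson--Naud \cite{JN}. Recent upper bounds are due to Cunningham \cite{Cu} and Soares \cite{So}. As far as we know, the lower bounds obtained so far from the trace formula and the positivity of its geometric side, in either setting, are all sublinear. Theorem \ref{t:every} belongs to this line of work. It merges the positivity argument of \cite{GJ} with an $L^2$ estimate in the spirit of \cite{JN}, and uses the upper bound of \cite{An10}.

\subsection{The method and its sources}
For Theorem \ref{t:main} we apply the trace formula to an $m\times m$ matrix of test functions, chosen so that each eigenvalue contributes a matrix of rank one. A large determinant then forces $\gtrsim m$ eigenvalues with $\Im r_j\geq A$, much as Hankel determinants detect the poles of a power series. The geometric side is holomorphic in the hyperbolic structure. A small imaginary deformation suppresses all closed geodesics except the iterates of one simple geodesic $\eta$, and there the determinant can be computed. Subharmonicity carries the lower bound back to a positive proportion of the nearby real structures. The frequencies used are $R\asymp m/\ell_\eta$, and $\ell_\eta$ can be as large as $c\log m$. This gives the factor $\log R$.

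The use of subharmonicity is Herman's \cite{He}. Plurisubharmonic functions were brought into generic lower bounds for resonances by Christiansen \cite{Ch}; see also \cite{BCHP,BN}. Deformations which stretch a given simple geodesic more than any other go back to Thurston \cite{Th}, and the exponentially small scales involved were studied for the punctured torus in \cite{DLRT}. We need a quantitative version, which we construct by a variant of infinitesimal grafting (compare \cite{Mc}).

\subsection{Organization of the paper}
Section \ref{s:prelims} collects the spectral and dynamical input and constructs the deformation. Section \ref{s:proof} proves the two theorems. Section \ref{s:discussion} compares the bounds and proves Corollary \ref{c:gap}.

\subsection*{Notation}
The letters $c,C$ denote positive constants which may change from line to line. We write $\|\cdot\|$ for the operator norm of a matrix and $\hat g(r)=\int e^{-irs}g(s)\,ds$.

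\section{Preliminaries}
\label{s:prelims}

\subsection{The spectrum and the trace formula}
Let $\mathcal G$ be the set of oriented closed geodesics, primitive or not. We identify it with the set of nontrivial conjugacy classes of $\pi_1(\Sigma)$. For $\gamma\in\mathcal G$ let $\ell_\gamma$ be its length, $\ell_\gamma^\#$ its primitive length, and
$$\omega(\gamma):=\int_\gamma\omega,\qquad c_\gamma:=\frac{\ell_\gamma^\#e^{\omega(\gamma)}}{2\sinh(\ell_\gamma/2)}.$$
Note that $\omega(\gamma)$ does not depend on $X\in\Teich$. We use the bounds
\begin{equation}
\label{e:weyl}
0\leq\Im r_j\leq\Press(\omega)-\tfrac12,\qquad N_0(R)\leq C(1+R^2),
\end{equation}
and the twisted Selberg trace formula for even $g\in C_c^\infty(\R)$:
\begin{equation}
\label{e:trace}
\sum_j\hat g(r_j)=\frac{\Vol(X)}{4\pi}\int_\R r\hat g(r)\tanh(\pi r)\,dr+\sum_{\gamma\in\mathcal G}c_\gamma g(\ell_\gamma).
\end{equation}
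See \cite{An10,Mu,NS,Sj}; these facts are collected in \cite[\S\S1--2]{GJ}. By truncation and \eqref{e:weyl}, the formula \eqref{e:trace} extends to smooth even $g$ which, together with all derivatives, decay faster than every exponential.

\subsection{Dynamical preliminaries}
\label{s:dynamic}
View $\omega$ as the function $\langle\omega,\xi\rangle$ on $S^*X$, and let $\mu$ range over the probability measures invariant under the geodesic flow. Then
$$\Press(\omega)=\sup_\mu\Big(h_{\rm KS}(\mu)+\int\omega\,d\mu\Big),\qquad
\|\omega\|_s=\sup_\mu\int\omega\,d\mu=\sup_{\gamma\in\mathcal G}\frac{\omega(\gamma)}{\ell_\gamma},$$
and $H(\alpha)=\sup\{h_{\rm KS}(\mu):\int\omega\,d\mu=\alpha\}$ for $|\alpha|\leq\|\omega\|_s$.

Let $\omega\neq0$. The function $\lambda\mapsto\Press(\lambda\omega)=\max_\alpha(H(\alpha)+\lambda\alpha)$ is even, analytic and strictly convex. The function $H$ is even, concave and continuous, it is positive in the open interval, and $H(0)=1$ (see \cite[\S\S1,3]{An10}). Also $H(\|\omega\|_s)=0$ by \cite{An03}. Two further results are needed, for Theorem \ref{t:every} only.

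The first is Anantharaman's upper bound \cite[Theorem 1.4 of the arXiv version]{An10}. For $0\leq a<\|\omega\|_s$ and $\delta>0$,
\begin{equation}
\label{e:anantharaman}
\#\{j:k\leq\Re r_j\leq k+1,\ \Im r_j\geq a\}\leq C_{a,\delta}(1+|k|)^{H(a)+\delta},\qquad k\in\mathbb Z.
\end{equation}

The second is Kifer's large deviation theorem \cite{Ki}, recalled in \cite[\S3]{An10}. For an open interval $I\subset(-\|\omega\|_s,\|\omega\|_s)$, the number of $\gamma$ with $\ell_\gamma\leq t$ and $\omega(\gamma)/\ell_\gamma\in I$ is $\exp((\sup_IH+o(1))t)$. Those with $\ell_\gamma\leq(1-\delta)t$ are thus a negligible fraction. Shrinking $I$ and $\delta$ slowly, we get for $|\alpha|<\|\omega\|_s$ sets $\mathcal E_t\subset\mathcal G$ such that, uniformly in $\gamma\in\mathcal E_t$,
\begin{equation}
\label{e:kifer}
\#\mathcal E_t=e^{(H(\alpha)+o(1))t},\qquad t-o(t)\leq\ell_\gamma\leq t,\qquad\omega(\gamma)=\alpha t+o(t).
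\end{equation}

\subsection{Length functions on Teichm\"uller space}
Let $d=\dim\Teich$. Given $X_0\in\Teich$, take a real analytic chart $x\mapsto X_x$ centered at $X_0$, with $x\in\R^d$, and put $\ell_\gamma^0=\ell_\gamma(X_0)$.

\begin{lem}
\label{l:complex}
For each $\varepsilon>0$ there is a ball $\Omega\subset\C^d$ centered at $0$ to which all the functions $\ell_\gamma$ extend holomorphically, with
$$|\ell_\gamma(z)-\ell_\gamma^0|\leq\varepsilon\ell_\gamma^0,\qquad|\nabla\ell_\gamma(z)|+|\nabla^2\ell_\gamma(z)|\leq C\ell_\gamma^0\qquad(z\in\Omega,\ \gamma\in\mathcal G).$$
\end{lem}

\begin{proof}
The holonomy representation can be chosen real analytic in $x$. It extends to a holomorphic family of representations into $\mathrm{PSL}(2,\C)$, which are quasi-Fuchsian on some ball $|z|<r$ by stability \cite{Ma}. There $\tr^2\gamma\notin[0,4]$ for all $\gamma\neq1$. So $\tr^2\gamma=4\cosh^2(\ell_\gamma/2)$ defines a holomorphic extension of $\ell_\gamma$ with positive real part. The Schwarz lemma gives $|\ell_\gamma(z)/\ell_\gamma^0-1|\leq2|z|/(r-|z|)$. Now shrink the ball and apply Cauchy's estimates.
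\end{proof}

\begin{lem}
\label{l:long}
If $0<\alpha_0<\|\omega\|_s$, there are oriented simple closed geodesics $\eta_k$ with $\ell_{\eta_k}\to\infty$ and $\omega(\eta_k)\geq\alpha_0\ell_{\eta_k}$.
\end{lem}

\begin{proof}
Choose a closed curve in general position on which the mean of $\omega$ exceeds $\alpha_0$. Cut it at its self-intersections into simple loops. On one of them the mean still exceeds $\alpha_0$. This loop is not null-homologous, so its geodesic representative $\gamma$ is simple and non-separating, and $\omega(\gamma)>\alpha_0\ell_\gamma$.

Let $\gamma'$ be a simple loop crossing $\gamma$ once. Applying $k$ Dehn twists along $\gamma$ in the appropriate direction gives a simple closed geodesic $\eta_k$ with $\omega(\eta_k)=k\omega(\gamma)+O(1)$ and $\ell_{\eta_k}\leq k\ell_\gamma+O(1)$. Since $\omega(\eta_k)\to\infty$, also $\ell_{\eta_k}\to\infty$. Discard finitely many $k$.
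\end{proof}

The iterates of $\eta$ and of its reverse are denoted by $\eta^k$, $k\in\mathbb Z\setminus\{0\}$. We measure tangent vectors with any fixed Riemannian metric on $\Teich$.

\begin{prop}
\label{p:stretch}
Let $K\subset\Teich$ be compact. There are $c,C>0$ such that for each $X\in K$ and each simple closed geodesic $\eta$ there is $W\in T_X\Teich$ with $|W|\leq C$, $d\ell_\eta(W)=\ell_\eta$, and
$$d\ell_\gamma(W)\leq\ell_\gamma-c\,e^{-3\ell_\eta/2}\qquad\text{for all }\gamma\in\mathcal G\setminus\{\eta^k:k\neq0\}.$$
\end{prop}

\begin{proof}
Let $\phi\in C(X)$ solve $\Delta\phi=2\phi$ on $X\setminus\eta$ with $\phi=1$ on $\eta$. It is smooth up to $\eta$ from either side, and $0\leq\phi\leq1$ by the maximum principle. The function $\cosh\dist(p,\cdot)$ solves the same equation on $\mathbb H$. Comparison on the disc of radius $\dist(p,\eta)$ about a lift of $p$ gives
\begin{equation}
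\label{e:phi}
\phi(p)\leq1/\cosh\dist(p,\eta).
\end{equation}
In Fermi coordinates near $\eta$ the metric is $d\rho^2+\cosh^2\!\rho\,ds^2$. As distributions,
$$(2-\Delta)\phi=q\,\delta_\eta,\qquad q(s)=\partial_\rho\phi(0^-,s)-\partial_\rho\phi(0^+,s)\geq0.$$
Let $w$ be the periodic solution of $w-w''=q$. It is smooth and nonnegative.

Take $0\leq\chi\in C_c^\infty(-1,1)$ of integral one. For small $\epsilon$ put $\chi_\epsilon(\rho)=\epsilon^{-1}\chi(\rho/\epsilon)$ and $b=w(s)\chi_\epsilon(\rho)$. Let $g_u$ be the metric equal to $(1-ub)^2d\rho^2+\cosh^2\!\rho\,ds^2$ near $\eta$ and unchanged elsewhere. The curvature of a metric $E^2d\rho^2+F^2ds^2$ is $-(EF)^{-1}[(F_\rho/E)_\rho+(E_s/F)_s]$. Hence $g_u$ has curvature $-1-uf_\epsilon+O(u^2)$, where
$$f_\epsilon=2b+\tanh\rho\;\partial_\rho b-(\cosh\rho)^{-2}\partial_s^2b.$$
The hyperbolic metric conformal to $g_u$ depends smoothly on $u$. It has the form $e^{2u\phi_\epsilon+O(u^2)}g_u$, and linearizing the curvature equation gives $(2-\Delta)\phi_\epsilon=f_\epsilon$. Let $W_\epsilon\in T_X\Teich$ be the tangent vector of this family at $u=0$. By the first variation formula for length,
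\begin{equation}
\label{e:variation}
d\ell_\gamma(W_\epsilon)=\int_\gamma\big(\phi_\epsilon-b\,d\rho(\dot\gamma)^2\big)\leq\int_\gamma\phi_\epsilon,
\end{equation}
with equality when $\gamma=\eta$.

We claim that $\phi_\epsilon\to\phi$ uniformly. The Green function $\mathsf G$ of $2-\Delta$ has a logarithmic singularity. So for continuous $f$ the potential $S_f(p,\rho)=\int\mathsf G(p,(\rho,s))f(s)\,ds$ is jointly continuous in $(p,\rho)$. We have
$$\phi_\epsilon(p)=\int\big(2\chi_\epsilon\cosh\rho+\chi_\epsilon'\sinh\rho\big)S_w(p,\rho)\,d\rho-\int\frac{\chi_\epsilon}{\cosh\rho}\,S_{w''}(p,\rho)\,d\rho.$$
The two weights are bounded in $L^1(d\rho)$, are supported in $|\rho|\leq\epsilon$, and have integrals tending to $1$. Thus $\phi_\epsilon\to S_{w-w''}(\cdot,0)=S_q(\cdot,0)=\phi$ uniformly, as claimed.

By Thurston \cite[Theorem 5.1]{Th}, $\sup_\gamma d\ell_\gamma(V)/\ell_\gamma>0$ for every nonzero tangent vector $V$. This supremum is lower semicontinuous and homogeneous, so it is at least $|V|/C$ over $K$. By \eqref{e:variation}, the $W_\epsilon$ therefore have a limit point $W$ with $|W|\leq C$. It satisfies $d\ell_\eta(W)=\ell_\eta$ and $d\ell_\gamma(W)\leq\int_\gamma\phi$ for all $\gamma$.

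Finally put $\rho_0=e^{-\ell_\eta/2}$. By the collar lemma \cite[Theorem 4.1.1]{Bu}, the $\rho_0$-neighborhood of $\eta$ is an annulus. A closed geodesic other than the $\eta^k$ must leave it. The systole is bounded below on $K$, so such a geodesic has an arc of length $c\rho_0$ at distance at least $\rho_0/2$ from $\eta$. On that arc $1-\phi\geq c\rho_0^2$ by \eqref{e:phi}. Hence $\int_\gamma\phi\leq\ell_\gamma-c\rho_0^3$.
\end{proof}

\section{Proof of the main theorems}
\label{s:proof}

\subsection{A determinant which counts eigenvalues}
\label{s:determinant}
Fix $X_0\in\Teich$ and $A$ satisfying \eqref{e:range} at $X_0$. Choose $\alpha_0<\|\omega\|_{s}$ (the norm at $X_0$), $\varepsilon\in(0,\frac1{30})$ and $A_1,A_2$ with
\begin{equation}
\label{e:constants}
(1+\varepsilon)A<A_1<A_2<\alpha_0-\tfrac12(1+\varepsilon).
\end{equation}
Take $\Omega$ from Lemma \ref{l:complex}, and a closed cube $Q\subset\R^d$ centered at $0$ with $2Q\subset\Omega$.

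Let $\eta$ be one of the geodesics given by Lemma \ref{l:long} at $X_0$, with $L:=\ell_\eta^0\geq1$. For an integer $m\geq e^{10L}$ put
$$n=\lceil(\log m)^2\rceil,\qquad t=nL,\qquad h=e^{2L}t^2/m.$$
In this subsection all constants are independent of $\eta$ and $m$, and $o(\cdot)$ refers to $m\to\infty$, uniformly in $\eta$. We have
\begin{equation}
\label{e:scales}
L=o(n),\qquad L^2+\log m=o(t),\qquad th=o(1),\qquad mh^2=o(1).
\end{equation}
For a side length $s$ obtained by repeated bisection of $Q$, let $\mathbb E_s$ be the operator which averages a function over each dyadic subcube of side $s$.

\begin{prop}
\label{p:key}
For all large $m$ there is a continuous function $\psi=\psi_{\eta,m}:Q\to[0,1]$ with the following properties.
\begin{enumerate}
\item[(a)] For each $y\in Q$ there is $m_0(y)$, independent of $\eta$, such that if $m\geq m_0(y)$ and $\psi(y)>0$, then $N_A(X_y;60m/L)\geq cm$.
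\item[(b)] The mean of $\psi$ over any cube in $Q$ of side at least $Ch$ is at least $c_0$, for a constant $c_0\in(0,1)$.
\item[(c)] $\|\psi-\mathbb E_s\psi\|_{L^1(Q)}\leq C(ms)^{1/2}$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: construction.} For $a,b\in\{m+1,\dots,2m\}$ define
$$T_{ab}=e^{-2\pi^2(a-b)^2},\qquad F_{ab}(\tau)=T_{ab}\,e^{2\pi i(a+b)\tau}e^{-(\tau-n)^2/2}.$$
Summing the off-diagonal entries in a row shows that $\|T-I\|\leq\frac12$. Since $F(\tau)$ is a scalar multiple of $T$ multiplied on both sides by $\operatorname{diag}(e^{2\pi ia\tau})$,
\begin{equation}
\label{e:F-norm}
\|F(\tau)\|\leq2\,|e^{-(\tau-n)^2/2}|\max_ae^{-4\pi a\Im\tau}.
\end{equation}
The Gaussian integral, with $n$ an integer, gives
\begin{equation}
\label{e:rank-one}
\hat F_{ab}(\zeta)=\sqrt{2\pi}\,e^{-in\zeta}v_a(\zeta)v_b(\zeta),\qquad v_a(\zeta)=e^{-(\zeta-4\pi a)^2/4}.
\end{equation}
So $\hat F(\zeta)$ has rank one.

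On $\Omega$ put $\tau_\gamma(z)=\ell_\gamma(z)/\ell_\eta(z)$ and $\tau_\gamma^0=\ell_\gamma^0/L$. By Lemma \ref{l:complex},
\begin{equation}
\label{e:tau}
|\tau_\gamma-\tau_\gamma^0|\leq\tfrac1{10}\tau_\gamma^0,\qquad|\nabla\tau_\gamma|+|\nabla^2\tau_\gamma|\leq C\tau_\gamma^0,\qquad|\Im\tau_\gamma(z)|\leq C|\Im z|\,\tau_\gamma^0.
\end{equation}
Define
$$M(z):=\sum_{\gamma\in\mathcal G}c_\gamma(z)F(\tau_\gamma(z)),\qquad E_\gamma(z):=c_\gamma(z)e^{-(\tau_\gamma(z)-n)^2/2}.$$
There are $O(e^s)$ classes with $\ell_\gamma^0\leq s$. Hence $\sum_{\ell_\gamma^0\leq s}|c_\gamma(z)|\leq Ce^{B_0s}$ on $\Omega$, for some constant $B_0$. If $\tau_\gamma^0>3n$, then \eqref{e:tau} gives $|e^{-(\tau_\gamma-n)^2/2}|\leq e^{-(\tau_\gamma^0)^2/7}$. So the series for $M$ converges uniformly and $M$ is holomorphic on $\Omega$. Since $L=o(n)$, we also get
\begin{equation}
\label{e:tail}
\sum_{\tau_\gamma^0>3n}|E_\gamma(z)|e^{\tau_\gamma^0}\leq C\sum_{k\geq3n}e^{(B_0L+1)(k+1)-k^2/7}=o(1).
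\end{equation}
If $|\Im z|\leq1/n$ and $\tau_\gamma^0\leq3n$, then $\Im\tau_\gamma$ is bounded, and so $|E_\gamma|\leq C|c_\gamma|$. Hence there is a constant $B>A_2$ such that
\begin{equation}
\label{e:total}
2\sum_\gamma|E_\gamma(z)|e^{\tau_\gamma^0}\leq e^{Bt}\qquad\text{when }|\Im z|\leq1/n.
\end{equation}

Call $z\in\Omega$ \emph{admissible} if $|\Im z|\leq1/n$ and $\Im\tau_\gamma(z)\geq-\tau_\gamma^0/(8\pi m)$ for all $\gamma$. By \eqref{e:tau}, every $z\in\Omega$ with $|\Im z|\leq c/m$ is admissible. By \eqref{e:F-norm} and \eqref{e:total}, $\|M(z)\|\leq e^{Bt}$ at admissible points. Set
$$\psi(z):=\frac1B\max\Big\{\frac{\log|\det M(z)|}{mt}-\frac{A_1+A_2}2,\ 0\Big\},\qquad\delta_0:=\frac{A_2-A_1}{2B}.$$
This function is locally Lipschitz and plurisubharmonic on $\Omega$, and $0\leq\psi\leq1$ at admissible points.

\smallskip
\emph{Step 2: proof of (a).} Fix $y\in Q$. In this step the constants may depend on $y$, and $r_j$ refers to $X_y$. Put $\lambda=\ell_\eta(y)$, so that $|\lambda-L|\leq\varepsilon L$. Apply \eqref{e:trace} to each entry of $F(s/\lambda)+F(-s/\lambda)$. This gives
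\begin{multline}
\label{e:matrix-trace}
M(y)=\lambda\sum_j\big(\hat F(\lambda r_j)+\hat F(-\lambda r_j)\big)\\
-\frac{\Vol(X_y)}{2\pi}\int_\R\lambda r\hat F(\lambda r)\tanh(\pi r)\,dr-\sum_\gamma c_\gamma(y)F(-\tau_\gamma(y)).
\end{multline}
By \eqref{e:rank-one},
$$\|\hat F(\zeta)\|=\sqrt{2\pi}\,e^{n\Im\zeta+(\Im\zeta)^2/2}\sum_ae^{-(\Re\zeta-4\pi a)^2/2}.$$
The last sum is bounded, and it is at most $me^{-(\Re\zeta)^2/8}$ when $|\Re\zeta|\geq58m$.

Let $R=60m/L$. Let $M_1$ be the sum of the terms $\lambda\hat F(\lambda r_j)$ with $|\Re r_j|\leq R$ and $\Im r_j\geq A$. Its rank is at most $\nu:=N_A(X_y;R)$. We bound the rest of \eqref{e:matrix-trace} using \eqref{e:weyl} and \eqref{e:scales}.
\begin{itemize}
\item The terms with $|\Re r_j|>R$ have total norm $o(1)$.
\item There are $O(m^2)$ other spectral terms. Each has the form $\lambda\hat F(\lambda r)$ with $\Im r$ bounded and less than $A$. Their total norm is at most $e^{((1+\varepsilon)A+o(1))t}$.
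\item The integral has norm $O(m^2)$.
\item The last sum has norm at most $2e^{-n^2/2}\sum_\gamma c_\gamma(y)e^{-n\ell_\gamma(y)/\lambda}=o(1)$.
\end{itemize}
By \eqref{e:constants}, $\|M(y)-M_1\|\leq e^{A_1t}$ for $m\geq m_0(y)$. So at most $\nu$ singular values of $M(y)$ exceed $e^{A_1t}$, and none exceeds $e^{Bt}$. Therefore $\log|\det M(y)|\leq(A_1m+B\nu)t$. If $\psi(y)>0$, this forces $\nu\geq\delta_0m$.

\smallskip
\emph{Step 3: proof of (b).} Let $x\in Q$, and let $W\in\R^d$ be given by Proposition \ref{p:stretch} for $X_x$ and $\eta$. For $\gamma=\eta^k$ the function $\tau_\gamma$ is identically $|k|$. For every other $\gamma$,
$$d\tau_\gamma(x)W=\frac{d\ell_\gamma(x)W-\ell_\gamma(x)}{\ell_\eta(x)}\leq-ce^{-2L}.$$
Consider the points
$$z=y-uW,\qquad y\in\R^d,\quad|y-x|\leq h,\qquad u\in\C,\quad|u|\leq h,\quad\Im u\geq0.$$
Taylor's formula at $x$ and \eqref{e:tau} give, for $\gamma$ other than the $\eta^k$,
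\begin{equation}
\label{e:imaginary}
\Im\tau_\gamma(z)\geq ce^{-2L}\Im u-Ch^2\tau_\gamma^0.
\end{equation}
By \eqref{e:scales}, all these points are admissible when $m$ is large.

Now take $z_*=y-i\kappa hW$ with $\kappa=\delta_0/4$. Since $me^{-2L}h=t^2$, the bounds \eqref{e:F-norm}, \eqref{e:total} and \eqref{e:imaginary} show that the classes other than the $\eta^k$ contribute to $M(z_*)$ a matrix of norm at most $e^{Bt-c\kappa t^2}\leq1$. The classes $\eta^k$ contribute exactly $S\,T$, where $S$ is the scalar
$$S=\sum_{k\neq0}E_{\eta^k}(z_*)=\sum_{k\neq0}\frac{\ell_\eta(z_*)e^{k\omega(\eta)}}{2\sinh(|k|\ell_\eta(z_*)/2)}\,e^{-(|k|-n)^2/2}.$$
The terms with $|k|>3n$ add up to $o(1)$ by \eqref{e:tail}. For $|k|\leq3n$ we have $|k\Im\ell_\eta(z_*)|\leq Cth=o(1)$, so these terms have argument $o(1)$. Keeping only $k=n$, we obtain
$$|S|\geq\tfrac12|E_{\eta^n}(z_*)|-o(1)\geq c\,e^{(\alpha_0-(1+\varepsilon)/2)t}.$$
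By \eqref{e:constants}, every singular value of $M(z_*)$ is at least $|S|/2-1\geq e^{A_2t}$. Hence $\psi(z_*)\geq\delta_0$.

The function $u\mapsto\psi(y-uW)$ is subharmonic on the half-disc $\{|u|\leq h,\ \Im u\geq0\}$, with values in $[0,1]$. Seen from $i\kappa h$, the circular arc has harmonic measure $\frac4\pi\arctan\kappa\leq2\kappa$. On the diameter, harmonic measure is dominated by the Poisson kernel of the half-plane, which is at most $1/(\pi\kappa h)$. Thus
$$\delta_0\leq\frac{\delta_0}2+\frac1{\pi\kappa h}\int_{-h}^h\psi(y-uW)\,du.$$
Integrating over $|y-x|\leq h$ and using $|W|\leq C$, we find
$$\int_{|y-x|\leq C_1h}\psi(y)\,dy\geq ch^d\qquad\text{for every }x\in Q.$$
A cube of side $s\geq2C_1h$ contains at least $(s/4C_1h)^d$ disjoint open balls of radius $C_1h$. This proves (b).

\smallskip
\emph{Step 4: proof of (c).} Let $e\in\R^d$ be a unit vector and let $y\in\frac32Q$. For a small constant $c_1$, the function $f(u)=\psi(y+c_1ue/m)$ is subharmonic on $|u|<4$ with values in $[0,1]$, because these points are admissible. Caccioppoli's inequality bounds $f$ in $H^1(\{|u|<3\})$. So its trace on $(-2,2)$ is bounded in $H^{1/2}$, and therefore
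$$\int_{-1}^1|f(u+\sigma)-f(u)|\,du\leq C\sigma^{1/2},\qquad0\leq\sigma\leq1.$$
Integrating over $y\in\frac32Q$ gives
$$\int_Q|\psi(y+w)-\psi(y)|\,dy\leq C(m|w|)^{1/2}\qquad\text{for }w\in\R^d,\ |w|\leq c_1/m.$$
Averaging over $w\in[-s,s]^d$ proves (c) when $\sqrt d\,s\leq c_1/m$. For larger $s$, (c) follows from $0\leq\psi\leq1$.
\end{proof}

\subsection{Superlinear growth}
We now prove Theorem \ref{t:main}. Since $N_A$ is non-increasing in $A$, it suffices to treat rational $A$. For fixed $A$, the set of $X$ satisfying \eqref{e:range} is open. It is covered by the interiors of countably many cubes $Q$ as in Section \ref{s:determinant}. So we may work in one such cube.

\emph{Proof of \eqref{e:superlinear}.} Take the geodesics $\eta_k$ of Lemma \ref{l:long}, with lengths $L_k\to\infty$ at $X_0$. Put $m_k=\lceil e^{10L_k}\rceil$ and $U_k=\{y\in Q:\psi_{\eta_k,m_k}(y)>0\}$. The corresponding scales $h$ tend to zero. By (b), for each $k_0$ the relatively open set $\bigcup_{k\geq k_0}U_k$ occupies a proportion at least $c_0$ of every cube in $Q$. It is therefore dense, and it has full measure by the Lebesgue density theorem.

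So the points which lie in infinitely many $U_k$ form a residual set of full measure. For such a point $y$, put $R_k=60m_k/L_k$. By (a), for infinitely many $k$,
$$N_A(X_y;R_k)\geq cm_k=\frac c{60}R_kL_k\geq c'R_k\log R_k.$$

\emph{Proof of \eqref{e:allR}.} Now keep $\eta$ fixed, so that $h\leq C(\log m)^4/m$. For a large $N=2^i$ put
$$\Lambda=\lceil\log N\rceil^{11},\qquad J=\lceil2c_0^{-1}\log\log N\rceil,\qquad m_j=N\Lambda^j\quad(1\leq j\leq J+1).$$
Then $m_j\leq N\exp(C(\log\log N)^2)$. Let $s_j$ be the dyadic side length with $(\log N)^5\leq m_js_j<2(\log N)^5$. For $j\leq J$ put $\psi_j=\psi_{\eta,m_j}$ and $\tilde\psi_j=\mathbb E_{s_{j+1}}\psi_j$. Properties (b) and (c) give
$$\mathbb E_{s_j}\tilde\psi_j=\mathbb E_{s_j}\psi_j\geq c_0,\qquad\|\psi_j-\tilde\psi_j\|_{L^1(Q)}\leq C(\log N)^{-3}.$$
The functions $\tilde\psi_1,\dots,\tilde\psi_{j-1}$ are constant on dyadic cubes of side $s_j$. By induction, $\int_Q\prod_{j\leq J}(1-\tilde\psi_j)\leq(1-c_0)^J|Q|$. All the factors lie in $[0,1]$, so
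$$|\{\psi_1=\dots=\psi_J=0\}|\leq\int_Q\prod_{j\leq J}(1-\psi_j)\leq(1-c_0)^J|Q|+\frac{CJ}{(\log N)^3}\leq\frac C{(\log N)^2}.$$
This is summable over $N=2^i$. By the Borel--Cantelli lemma and (a), for almost every $y\in Q$ and all large $N=2^i$,
$$N_A\big(X_y;N\exp(C(\log\log N)^2)\big)\geq cN.$$
Given a large $R$, take the largest $N=2^i$ with $N\leq R\exp(-C(\log\log R)^2)$. This gives \eqref{e:allR}, with a larger $C$, and completes the proof of Theorem \ref{t:main}.\qed

\subsection{The case of an arbitrary surface}
We prove Theorem \ref{t:every}. Write $P=\Press(\omega)$. As \eqref{e:condition} is strict, we can choose $b>\theta(P-\alpha)$ such that
\begin{equation}
\label{e:b}
\Phi:=\max_{0\leq a\leq A}\big(a+bH(a)\big)<\alpha+\frac{H(\alpha)-1}2.
\end{equation}
Let $\delta>0$ be small, to be fixed below. For large $t$ put $\sigma=e^{bt}$ and $R=\sigma^{1+\delta}$. Take $\mathcal E_t$ from \eqref{e:kifer} and put $n=\#\mathcal E_t$. With $0\leq\chi\in C_c^\infty(-1,1)$ of integral one, define
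$$U=\bigcup_{\gamma\in\mathcal E_t}[\ell_\gamma-\sigma^{-1},\ell_\gamma+\sigma^{-1}],\qquad f=1_U*\sigma\chi(\sigma\,\cdot).$$
Then $|U|\leq2n/\sigma$, the function $f\geq0$ is supported in $(0,t+1)$, and $f(\ell_\gamma)=1$ for $\gamma\in\mathcal E_t$. Also $\hat f(r)=\widehat{1_U}(r)\hat\chi(r/\sigma)$.

We apply \eqref{e:trace} to $g(s)=f(s)+f(-s)$. By positivity,
\begin{equation}
\label{e:geometric}
\sum_\gamma c_\gamma g(\ell_\gamma)\geq n\,e^{(\alpha-1/2+o(1))t}=n^{1/2}e^{(\alpha+(H(\alpha)-1)/2+o(1))t}.
\end{equation}
The other terms of \eqref{e:trace} are estimated as follows.
\begin{itemize}
\item The eigenvalues with $|\Re r_j|>R$ contribute $O(1)$, by \eqref{e:weyl} and the rapid decay of $\hat\chi$.
\item By Cauchy--Schwarz and Plancherel, the integral is $O(|U|^{1/2}\sigma^{3/2})=O(n^{1/2}e^{bt})$. Note that $b\leq\Phi$, because $H(0)=1$.
\item The eigenvalues counted by $N_A(R)$ contribute at most $CN_A(R)\,n\sigma^{-1}e^{(P-1/2)t}$.
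\item For the remaining eigenvalues, divide $[0,A]$ into finitely many intervals $[a,a']$ of length at most $\delta$. Let $S_k$ be the maximum of $|\widehat{1_U}(\pm r)|$ over $r\in[k,k+1]+i[a,a']$. The mean value inequality on discs of radius $\delta$ and Plancherel's formula give
$$\sum_{k\in\mathbb Z}S_k^2\leq C_\delta\int_{|y|\leq a+2\delta}\int_\R|\widehat{1_U}(x+iy)|^2\,dx\,dy\leq C_\delta\,e^{2(a+2\delta)t}\,\frac n\sigma.$$
By \eqref{e:anantharaman} and Cauchy--Schwarz in $k$, the eigenvalues with $\Im r_j\in[a,a']$ and $|\Re r_j|\leq R$ contribute at most
$$C_\delta R^{H(a)+\delta}R^{1/2}e^{(a+2\delta)t}(n/\sigma)^{1/2}\leq C_\delta\,n^{1/2}e^{(\Phi+C\delta)t},$$
where the constant $C$ in the exponent does not depend on $\delta$.
\end{itemize}
If $\delta$ is small, \eqref{e:b} shows that all contributions but the third are negligible compared with \eqref{e:geometric}. Hence
$$N_A(R)\geq\exp\big((b-(P-\alpha)+o(1))t\big).$$
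Our choice of $b$ means that $b-(P-\alpha)>\beta b$. So $N_A(R)\geq R^\beta$ if $\delta$ is small and $t$ is large. Every large $R$ arises from some $t$, and the first assertion follows.

Since $H\leq1$, the condition \eqref{e:condition} holds as soon as
$$A<\tfrac12\big(H(\alpha)+(2+2\theta)\alpha\big)-\theta P-\tfrac12.$$
This inequality also forces $A<\alpha$. The supremum of its right-hand side over $\alpha\in(0,\|\omega\|_s)$ is the upper limit in \eqref{e:range-every}. This completes the proof.\qed

\section{Discussion on the pressure, the stable norm and the gap}
\label{s:discussion}

\subsection{Comparison of the bounds}
Let $\omega\neq0$. The function $\lambda\mapsto\Press(\lambda\omega)-\lambda\|\omega\|_s$ is nonnegative, non-increasing and strictly convex, hence positive. Applying this at $\lambda=2+2\theta$, and using strict convexity at the points $1<2<2+2\theta$, we get for every $\theta\geq1$
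\begin{equation}
\label{e:compare}
\tfrac12\Press((2+2\theta)\omega)-\theta\Press(\omega)-\tfrac12>
\max\Big\{(1+\theta)\|\omega\|_s-\theta\Press(\omega)-\tfrac12,\ G_\omega^*-\theta D_\omega\Big\}.
\end{equation}
The first entry of the maximum is the upper limit in \eqref{e:GJ-range}. The second is at least $G_\omega^*-D_\omega/(1-2\beta)$, the limit obtained for $\beta<\frac12$ in \cite[\S3.2]{GJ}.

\begin{proof}[Proof of Corollary \ref{c:gap}]
Letting $\beta\to0$ in \eqref{e:range-every} gives \eqref{e:gap-every}. The comparison is \eqref{e:compare} with $\theta=1$.

For \eqref{e:gap-asymptotic}, write $D=D_{\lambda\omega}$ and $G^*=G^*_{\lambda\omega}$. By convexity $D\leq1$. The equilibrium measure of $2\lambda\omega$ has positive entropy, so $D>0$. Also $\lambda\|\omega\|_s-\frac12\leq G^*\leq\lambda\|\omega\|_s$.

We apply Theorem \ref{t:every} to the form $\lambda\omega$, whose entropy function is $H(\cdot/\lambda)$. Take $\beta=\frac12$ and $A=G^*-\delta D$ with $\delta\in(0,1)$ fixed. Let $\alpha\in(0,\lambda\|\omega\|_s)$ be the derivative of $s\mapsto\Press(s\lambda\omega)$ at $s=2$. Then the right-hand side of \eqref{e:condition} equals $G^*$. By convexity $\alpha\geq\Press(2\lambda\omega)-\Press(\lambda\omega)$, that is, $\Press(\lambda\omega)-\alpha\leq D$. So it suffices to check that
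$$a+2DH(a/\lambda)<G^*\qquad\text{for }0\leq a\leq A.$$
This is clear when $a\leq A-2D$. Otherwise $a\geq\lambda\|\omega\|_s-4$. Then $H(a/\lambda)<\delta/2$ for large $\lambda$, because $H$ is continuous and $H(\|\omega\|_s)=0$. Hence $G_{\lambda\omega}\geq G^*-\delta D$ for all large $\lambda$.
\end{proof}

\subsection{Sharpness for large twists}
No eigenvalue of $\Delta_{\lambda\omega}$ has $\Im r_j>\Press(\lambda\omega)-\frac12$, and $\Press(\lambda\omega)-\lambda\|\omega\|_s\to0$ as $\lambda\to\infty$ (see \cite[Proposition 4.2]{GJ}). So the range \eqref{e:range} is asymptotically the largest possible.

The same is true of the exponent. For the form $\lambda\omega$ and $A=\lambda\|\omega\|_s-1$, the bound \eqref{e:anantharaman} gives $N_A(R)=O(R^{1+\delta_\lambda})$ with $\delta_\lambda\to0$ as $\lambda\to\infty$. Whether $N_A(R)$ grows like a power of $R$ greater than one for a fixed form remains open.

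\end{document}
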